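\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remar}[thm]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathfrak B}
\newcommand{\CC}{\mathfrak C}
\newcommand{\TT}{\mathfrak T}
\newcommand{\XX}{\mathfrak X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
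\newcommand{\cF}{\mathcal F}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\cV}{\check{\mathbf V}}
\newcommand{\Modf}{\mathrm{Mod}^{\mathrm{lfin}}_{G,\zeta}(\OO)}
\newcommand{\rb}{\bar\rho}

\title{The blocks of $\GL_2(\Qp)$ at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For every prime $p$ we express the blocks of locally finite representations of $\GL_2(\Qp)$ through the universal Cayley--Hamilton algebra and its dual. This settles the last open case, the Steinberg block for $p=2$. It proves the integral description of the centre expected by Pa\v{s}k\=unas and Tung, and extends the categorical correspondence of Johansson, Newton and Wang-Erickson to $p=2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

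Let $G=\GL_2(\Qp)$ and let $\GG$ be the absolute Galois group of $\Qp$. For $p\ge5$, Pa\v{s}k\=unas \cite{Pa13} described the blocks of locally finite representations of $G$, and their centres, by deformation rings for $\GG$. We give a description that holds for all primes and has the same form for all blocks.

Let $L/\Qp$ be finite, with ring of integers $\OO$, uniformizer $\varpi$ and residue field $k$. Fix a continuous character $\zeta:\Qp^\times\to\OO^\times$ and put $\psi=\zeta\varepsilon$, where $\varepsilon$ is the cyclotomic character. Let $\Modf$ be the category of smooth, locally finite representations of $G$ on $\OO$-torsion modules with central character $\zeta$. Let $\rb:\GG\to\GL_2(k)$ have determinant $\psi \bmod\varpi$ and be either absolutely irreducible or a sum of two characters. It determines a block $\BB$, and up to enlarging $L$ all blocks arise in this way \cite{Pa14}. We write $\CC$ for the Pontryagin dual of the category $\Modf^{\BB}$, and $\cV$ for Colmez's functor on $\CC$.

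Let $t:\GG\to R$ be the universal pseudocharacter with determinant $\psi$ lifting $\tr\rb$. The universal Cayley--Hamilton algebra is
$$E=R[[\GG]]\big/\overline{\big(g^2-t(g)g+\psi(g):g\in\GG\big)}.$$

\begin{thm}\label{A} Let $p$ be any prime.
\begin{itemize}
\item[(i)] The centre of $\Modf^{\BB}$ is naturally isomorphic to $R$.
\item[(ii)] The algebra $E$ is $\OO$-torsion free, and the essential image of $\CC$ under $\cV$ consists of all compact $E$-modules.
\end{itemize}
\end{thm}

For $p\ge5$ part (i) is \cite[Thm.\ 1.5]{Pa13}. After \cite{Pa16}, \cite{PT}, \cite{BIP} and \cite{Dow}, the theorem was known unless $p=2$ and $\rb=\chi\oplus\chi$. In that case Pa\v{s}k\=unas and Tung construct a map from $R$ to the centre whose kernel is $\OO$-torsion and whose cokernel is killed by $2$. They also prove the assertion on the image with $E$ replaced by its torsion-free quotient. Theorem \ref{A} is the expectation stated in \cite[\S1.2]{PT}. The classification of irreducible Banach space representations in \cite{Pa13} had been extended to all $p$ earlier, in \cite{CDP}.

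\subsection{The ring of a block}
The functor $\cV$ kills characters of $G$, so Theorem \ref{A} does not determine $\CC$. What is missing turns out to be the dual of $E$. We will see that $R$ is a normal domain, with fraction field $K$ say, and that $E$ is an order in the quaternion algebra $D=E\otimes_RK$. Let $\fa$ be the ideal of $E$ generated by commutators, and put
$$E^*=\{v\in D: t(vE)\subseteq R\}\cong\Hom_R(E,R),\qquad
\cA=\begin{pmatrix}E&E^*\\ \fa&E\end{pmatrix}\subset M_2(D).$$

\begin{thm}\label{B} For every $p$ and every $\BB$ as above, $\cA$ is a ring and $\Modf^{\BB}$ is anti-equivalent to the category of compact left $\cA$-modules. If $p=2$ and $\rb=\chi\oplus\chi$, then $\cV$ sends the projective envelopes of $(\Sp\otimes\chi\circ\det)^\vee$ and $(\chi\circ\det)^\vee$ to $E$ and $E^*$ respectively, and their direct sum has endomorphism ring $\cA^{\mathrm{op}}$.
\end{thm}

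Here $\Sp$ is the Steinberg representation. Computing this ring for the exceptional blocks at $p=2,3$ is the problem left in \cite[\S1.2]{PT}. For $p\ge5$ the ring is presented by generators and relations in \cite[\S10.5]{Pa13}. Dowd \cite{Dow} recently treated $p=3$ by identifying it with the endomorphism ring of a coherent sheaf. The case $p=2$ of Theorem \ref{B} is new, and our proof does not use those two computations. The shape of $\cA$ exhibits a symmetry analogous to Aubert--Zelevinsky duality.

\begin{cor}\label{C} For every $p$, the category of objects of finite length in $\Modf^\BB$ has an exact contravariant involution which interchanges $\eta\circ\det$ and $\Sp\otimes\eta\circ\det$ and fixes all other irreducible objects.
\end{cor}

\subsection{Coherent sheaves}
Let $\XX$ be the algebraized moduli stack of representations of $\GG$ with determinant $\psi$ and residual pseudocharacter $\tr\rb$; see \S\ref{galois}.

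\begin{thm}\label{D} Let $p=2$. For every $\BB$ there is a fully faithful functor
$$\mathcal D(\Modf^\BB)\to\mathrm{IndCoh}(\XX).$$
If $\rb=\chi\oplus\chi$, it is induced by a coherent sheaf $\VV\oplus\WW$ satisfying
$$\RHom_\XX(\VV\oplus\WW,\VV\oplus\WW)=\cA,$$
where $\VV$ is the universal vector bundle and $\WW$ is an explicit subsheaf of $\VV$.
\end{thm}

Such embeddings are due to Johansson, Newton and Wang-Erickson \cite{JNW} for $p\ge5$ and to Dowd \cite{Dow} for $p=3$, so they now exist for all $p$. We do not treat the version for all smooth representations, proved for $p\ge5$ in \cite{DEG}.

\subsection{A sketch of the proof}
Let $A$ be the coordinate ring of the scheme of framed representations. The first step is to show that $R=A^{\SL_2}$ and $E=M_2(A)^{\SL_2}$. For scalar $\rb$ the difficulty is that taking invariants is not exact. In \cite{JNW} this is overcome for $p\ge5$ by good filtrations, the relevant Galois group being free pro-$p$. For $p=2$ the group has a relation, and $\mathfrak{sl}_2$ has no good filtration. We replace the Koszul complex of the relation by a resolution of shape $1,4,4,1$ whose terms do have good filtrations. The results of \cite{BIP} then imply that $R$ is normal and $E$ is reflexive.

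Next we present the duals of parabolically induced injective objects by projective objects, as in \cite[\S\S7.1, 10.2]{Pa13}. Applying $\cV$ and using \cite{PT}, we obtain an extension of $E/\fa$ by $E$. We show that it is reflexive, and identify it with $E^*$ in codimension one. Embedding in the generic fibre and arguing by depth is also the method of \cite{Dow}.

The sheaf $\VV/\WW$ is a spectral Eisenstein series, as in \cite{He}. We compute its $\Ext$-groups from the Bruhat decomposition, following the pattern of the geometric lemma.

\subsection{Organization}
In \S\ref{prelim} we state the main results that we quote. Sections \ref{rings} and \ref{order} concern the Galois side only. Theorems \ref{A} and \ref{B} and Corollary \ref{C} are proved in \S\ref{proj}, and Theorem \ref{D} in \S\ref{sheaves}.

\section{Notation and preliminaries}\label{prelim}

We normalize class field theory and $\cV$ as in \cite{Pa13}, and write $\omega=\varepsilon\bmod\varpi$.

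\subsection{Galois representations}\label{galois}
A pseudocharacter with determinant $\psi$ is a continuous function $t$ on $\GG$ such that
$$t(1)=2,\qquad t(gh)=t(hg),\qquad t(gh)+\psi(g)t(g^{-1}h)=t(g)t(h).$$
For all $p$ these are the two-dimensional determinants of \cite{Ch}. The ring $R$ is noetherian and topologically generated by the $t(g)$. The algebra $E$ is finite over $R$ \cite[Prop.\ 3.6]{WE}, and its simple modules are the constituents of $\rb$. The trace $t$ extends to $E$, and $\bar a=t(a)-a$ is an anti-involution of $E$. As $t(g)=g+\psi(g)g^{-1}$ in $E$, the map $\OO[[\GG]]\to E$ is surjective.

Let $A$ be the finitely generated $R$-algebra classifying $R$-algebra homomorphisms $\rho:E\to M_2(C)$ with $\tr\rho(g)=t(g)$ and $\det\rho(g)=\psi(g)$; see \cite{WE}, \cite{BIP}. The group scheme $H=\SL_{2/\OO}$ acts on $X=\Spec A$ by conjugation, and $\XX=[X/H]$. We write $V$ for the standard representation of $H$, and $\VV=A\otimes_\OO V$. Let $x_0\in X$ be the point given by $\rb$. The completed local ring at $x_0$ is the framed deformation ring $R^{\square,\psi}_{\rb}$.

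\begin{thm}[{\cite[Thm.\ 1.5]{BIP}}]\label{bip} The ring $R^{\square,\psi}_{\rb}$ is an $\OO$-flat normal domain of dimension $7$.
\end{thm}

\subsection{Representations of $G$}
Let $\TT\subset\CC$ be the thick subcategory of objects on which $\SL_2(\Qp)$ acts trivially. We write $P_\pi$ for a projective envelope of $\pi^\vee$ in $\CC$.

\begin{thm}[{\cite[Thms.\ 1.2--1.4 and \S1.1]{PT}}]\label{pt} Let $p$ be any prime.
\begin{itemize}
\item[(i)] There is a homomorphism from $R$ to the centre of $\CC$ under which $t(g)$ acts on every $\cV(M)$ as $g+\psi(g)g^{-1}$. The ring $\End_\CC(\bigoplus_{\pi\in\BB}P_\pi)$ is finite over $R$.
\item[(ii)] The functor $\cV$ induces an equivalence between $\CC/\TT$ and the category of compact modules over the maximal $\OO$-torsion free quotient of $E$.
\end{itemize}
\end{thm}

Suppose that $\rb$ is absolutely irreducible. Then $E=M_2(R)$ by \cite[Thm.\ 2.22]{Ch}, and $R^{\square,\psi}_{\rb}$ is a power series ring over $R$. Hence $R$ is an $\OO$-flat normal domain, $E^*=\fa=E$ and $\cA=M_4(R)$. Since $\TT=0$, Theorems \ref{A} and \ref{B} and Corollary \ref{C} follow from Theorem \ref{pt}. Also $\XX=[\Spec R/\mu_2]$, so that $\RHom_\XX(\VV,\VV)=E$.

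From now on $\rb$ is a sum of characters. Let $\Sigma$ be the set of these characters, so that $|\Sigma|\in\{1,2\}$. For $\chi\in\Sigma$ define $\chi'$ by $\rb=\chi\oplus\chi'$. Let $\Lambda_\chi$ be the universal deformation ring of $\chi$, and put $\Lambda=\prod_{\chi\in\Sigma}\Lambda_\chi$. Each $\Lambda_\chi$ is $\OO[[x,y]]$ if $p>2$, and $\OO[[x,y]][z]/(z^2-1)$ if $p=2$.

\begin{lem}\label{ab} We have $E/\fa\cong\Lambda$. In particular $\Lambda$ is a finite Cohen--Macaulay $R$-module of dimension $3$.
\end{lem}
\begin{proof} Let $\delta:\GG\to\Lambda^\times$ be the universal character. The pseudocharacter $\delta+\psi\delta^{-1}$ gives a map $R\to\Lambda$, and $\delta$ then gives a surjection $E\to\Lambda$. Conversely, $E/\fa$ is a commutative quotient of $\OO[[\GG]]$ whose simple modules lie in $\Sigma$. So it is a quotient of $\Lambda$.
\end{proof}

\section{Deformation rings}\label{rings}

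In this section we identify $R$ and $E$ with rings of invariants, and deduce that $R$ is normal and $E$ is reflexive. An $H$-module is called \emph{acyclic} if its higher rational cohomology vanishes. Note that $M_2\cong V\otimes V$ as $H$-modules.

\subsection{Generic matrices}
Let $S$ be the polynomial ring over $\OO$ in the entries of $2\times2$ matrices $X_1,X_2,X_3$. We use the following facts, valid in every residue characteristic.
\begin{itemize}
\item[(a)] The modules $S\otimes V^{\otimes m}$ are acyclic, since they have good filtrations; see \cite{Don} and \cite[II.4, II.B]{Ja}.
\item[(b)] For any number of generic matrices, the invariants are generated by the traces and determinants of monomials. The equivariant polynomial maps to $M_2$ are generated by the invariants and the generic matrices \cite{Don}, \cite{DP}.
\item[(c)] The ring $S^H$ represents two-dimensional determinants on the free algebra $\OO\langle x_1,x_2,x_3\rangle$; see \cite{Va} and \cite[Thm.\ 1.15]{Ch}.
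\end{itemize}
The next lemma is a case of Zubkov's theorem, for which see \cite{DP}. We include the short proof.

\begin{lem}\label{free} The Cayley--Hamilton quotient $C$ of $S^H\langle x_1,x_2,x_3\rangle$ maps isomorphically to $M_2(S)^H$ by $x_i\mapsto X_i$.
\end{lem}
\begin{proof} The map is onto by (b). Let $S_0\subset S^H$ be generated by $t_i=\tr X_i$, $\det X_i$ and $t_{ij}=\tr X_iX_j$. In $C$ we have
\begin{equation}\label{cliff}
x_i^2=t_ix_i-\det X_i,\qquad x_ix_j+x_jx_i=t_ix_j+t_jx_i+t_{ij}-t_it_j .
\end{equation}
So the $S_0$-span of the eight monomials $x_1^{n_1}x_2^{n_2}x_3^{n_3}$, $n_i\in\{0,1\}$, is a subring stable under $a\mapsto\bar a$. It contains the trace $m+\bar m$ and the determinant of every monomial $m$, and so equals $C$ by (b).

Transposing all the $X_i$ fixes $S_0$ and moves $\tr X_1X_2X_3$. Thus $S^H$ has rank at least $2$ over the domain $S_0$. Since $1,X_1,X_2,X_1X_2$ are linearly independent over $S$, the $S_0$-module $M_2(S)^H$ has rank at least $8$. The surjections $S_0^8\to C\to M_2(S)^H$ are therefore bijective.
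\end{proof}

Let $F$ be the free pro-$p$ group on $g_1,g_2,g_3$, with a continuous character $\psi:F\to1+\varpi\OO$. Let $R_F,E_F,A_F$ be the analogues of $R,E,A$ for the trivial residual representation of $F$.

\begin{lem}\label{freepro} We have $A_F=R_F\otimes_{S^H}S$. Each $A_F\otimes V^{\otimes m}$ is acyclic, with invariants $R_F\otimes_{S^H}(S\otimes V^{\otimes m})^H$. In particular $A_F^H=R_F$ and $M_2(A_F)^H=E_F$.
\end{lem}
\begin{proof} Let $R_0=S^H/(\det X_i-\psi(g_i))_i$. Let $\widehat R_0$ be its completion at the maximal ideal given by $X_i=1$ over $k$, and put $\widehat C=\widehat R_0\otimes_{S^H}C$. Modulo that ideal the elements $x_i-1$ anticommute and have square zero, by \eqref{cliff}. So $\widehat C$ is a finite local $\widehat R_0$-algebra with residue field $k$, and $g_i\mapsto x_i$ extends continuously to $F$. This gives maps $R_F\to\widehat R_0$ and $E_F\to\widehat C$. Fact (c) gives maps in the opposite direction. They are mutually inverse, because the monoid generated by the $g_i$ is dense in $F$.

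Consequently $A_F$ classifies triples of matrices with prescribed invariants, which is the first assertion. The elements $\det X_i-\psi(g_i)$ are invariant and form a regular sequence in $S$. By (a), reduction modulo them preserves acyclicity and commutes with invariants. The same is true of the flat base change $R_0\to\widehat R_0$. Now apply Lemma \ref{free}.
\end{proof}

\begin{lem}\label{origin} Suppose that $A^H=R$. Every non-empty closed $H$-stable subset of $X$ has closed image in $\Spec R$ and contains $x_0$. Moreover $A$ is an $\OO$-flat normal domain. The first assertion also holds for $A_F$, and $A_F$ is regular.
\end{lem}
\begin{proof} The image is closed by \cite[Thm.\ 3]{Se}, so the subset meets the closed fibre. The closure of every geometric orbit in that fibre contains the semisimplification $\rb$.

The ring $A$ is excellent. Its non-normal locus and its irreducible components are closed and $H$-stable, so each of them contains $x_0$ if it is non-empty. The second assertion now follows from Theorem \ref{bip}. For $A_F$ we argue in the same way with the singular locus. Here the completed local ring at $x_0$ is a power series ring over $\OO$ in $9$ variables.
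\end{proof}

\subsection{One relation}
For a $2\times2$ matrix $m$ put $\bar m=\tr m-m$.

\begin{lem}\label{res} Let $C$ be a noetherian ring, let $u\in\SL_2(C)$, and suppose that the ideal $I$ generated by the entries of $u-1$ has grade at least $3$. Then
$$0\to C\xrightarrow{d_3}M_2(C)\xrightarrow{d_2}M_2(C)\xrightarrow{d_1}C\to C/I\to0$$
is exact, where $d_3(1)=u-1$, $d_2(m)=\bar m+u^{-1}m$ and $d_1(m)=\tr((u-1)m)$.
\end{lem}
\begin{proof} Since $u^{-1}=\bar u$, we have $d_2(u-1)=0$ and $d_1d_2(m)=\tr(u\bar m)-\tr(\bar um)=0$. The image of $d_1$ is $I$. By the Buchsbaum--Eisenbud criterion it suffices to show that $d_3,d_2,d_1$ have ranks $1,3,1$ when $C$ is a field and $u\ne1$. This is clear for $d_3$ and $d_1$.

The equation $d_2(m)=0$ reads $(u-1)m=(\tr m)u$. If $u-1$ is invertible, then $m$ is a multiple of $(u-1)^{-1}u$. Otherwise we may take $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The left side is then singular, so $\tr m=0$. It follows that the second row of $m$ vanishes, and that $m$ is a multiple of $u-1$. In both cases the kernel of $d_2$ is a line.
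\end{proof}

\begin{prop}\label{inv} We have $A^H=R$ and $M_2(A)^H=E$, and $M_2(A)$ is acyclic.
\end{prop}
\begin{proof} Suppose first that $|\Sigma|=2$. Then $E=\left(\begin{smallmatrix}R&E_{12}\\E_{21}&R\end{smallmatrix}\right)$ is a generalized matrix algebra. Its adapted representations are classified by a graded ring whose pieces of degrees $0,2,-2$ are $R,E_{12},E_{21}$ \cite[Prop.\ 1.3.13]{BC}. The stack $\XX$ is the quotient of the spectrum of this ring by $\mathbb G_m$ \cite[Thm.\ 2.27]{WE}. As $\mathbb G_m$ is linearly reductive, the proposition follows.

If $|\Sigma|=1$, we twist so that $\rb$ is trivial. Then $E$ is local, so the map $\GG\to E^\times$ and the pseudocharacter $t$ factor through the maximal pro-$p$ quotient $\Gamma$ of $\GG$. This group is free of rank $2$ for odd $p$, and has three generators and one relation for $p=2$ \cite[\S VII.5]{NSW}. In either case $\Gamma$ is the quotient of $F$ by the closed normal subgroup generated by one element $r$.

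Let $u\in E_F\subset M_2(A_F)$ be the image of $r$. It has determinant $1$. Let $I\subset A_F$ be the ideal of entries of $u-1$. A pseudocharacter of $F$ factors through $\Gamma$ if and only if $t(rg)=t(g)$ for all $g$. Hence
\begin{equation}\label{present}
R=R_F/t((u-1)E_F),\qquad E=(R\otimes_{R_F}E_F)/(u-1),\qquad A=A_F/I .
\end{equation}
Each component of $V(I)$ passes through $x_0$ by Lemma \ref{origin}. The local rings of $A_F$ and $A$ at $x_0$ have dimensions $10$ and $7$, by Theorem \ref{bip}. Since $A_F$ is regular, $I$ has grade at least $3$.

Lemma \ref{res} now gives an $H$-equivariant resolution of $A$. Tensor it with $W=\OO$ or $W=M_2$. All the terms are acyclic by Lemma \ref{freepro}. So $A\otimes W$ is acyclic, and $(A\otimes W)^H$ is the cokernel of
$$d_1:(M_2(A_F)\otimes W)^H\to(A_F\otimes W)^H.$$
For $W=\OO$ this cokernel is $R$, by \eqref{present}.

For $W=M_2$, use the trace pairing to view the source as the equivariant maps $f(Y)$ that are linear in a fourth matrix $Y$. Then $d_1f=f(u-1)$. By (b) and Lemma \ref{freepro}, these maps are spanned by $aYb$ and $\tr(aY)b$ with $a,b\in E_F$. So the image of $d_1$ is the two-sided ideal of $E_F$ generated by $u-1$ and $t((u-1)E_F)$. By \eqref{present} the cokernel is $E$.
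\end{proof}

\subsection{Reflexivity}
The following estimate is of the kind used in \cite[\S3]{BIP}.

\begin{lem}\label{fibre} Let $\pp$ be a prime of $R$ with $\dim R/\pp\le1$. The fibre of $X$ over $\pp$ has dimension at most $4$. For all but finitely many such $\pp$ it has dimension at most $3$.
\end{lem}
\begin{proof} The residue field of $\pp$ is finite or local. The geometric points of the fibre are the continuous representations, over finite extensions of this field, with a given semisimplification. If it is irreducible, they form one orbit, of dimension $3$.

If it is $\delta_1\oplus\delta_2$, every point is conjugate to an upper triangular one. The upper triangular points with a given diagonal form the vector space $Z^1(\GG,\eta)$, where $\eta=(\delta_1\delta_2^{-1})^{\pm1}$. This space is stable under the Borel subgroup of $H$, so its conjugates sweep out a set of dimension at most $1+\dim Z^1(\GG,\eta)$. Local duality and the Euler characteristic formula hold over local coefficient fields \cite[\S3.4]{BJ}, and give
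\begin{equation}\label{cocycles}
\dim Z^1(\GG,\eta)=3\text{ if }\eta=\varepsilon,\qquad \dim Z^1(\GG,\eta)=2\text{ otherwise.}
\end{equation}
If $\eta=\varepsilon$, then $\delta_i^2=\psi\varepsilon$ for some $i$. This occurs for only finitely many $\pp$.
\end{proof}

\begin{prop}\label{normal}
\begin{itemize}
\item[(i)] The ring $R$ is an $\OO$-flat normal domain of dimension $4$. The algebra $E$ embeds in $D$, which is a quaternion algebra over $K$ with reduced trace $t$.
\item[(ii)] If $\cF$ is a reflexive coherent sheaf on $\XX$, then $\cF^H$ is a reflexive $R$-module. In particular $E$ is reflexive.
\end{itemize}
\end{prop}
\begin{proof} By Proposition \ref{inv} and Lemma \ref{origin}, $A$ is an $\OO$-flat normal domain. Hence so is $R=A^H$, and $E\subset M_2(A)$ is torsion free over $R$.

Let $\qq$ be an $H$-stable prime of $A$ and put $\pp=\qq\cap R$. By Lemma \ref{origin}, $V(\qq)$ contains $x_0$ and maps onto $V(\pp)$. Let $e$ be the dimension of the generic fibre of this map. Every fibre has dimension at least $e$, and the dimension formula at $x_0$ gives
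$$7-\hgt\qq=\dim R/\pp+e.$$
Suppose that $\hgt\qq\le1$. Lemma \ref{fibre} for the closed fibre gives $e\le4$, so $\dim R/\pp\ge2$. Then $V(\pp)$ contains infinitely many primes of dimension one, and the same lemma gives $e\le3$. Thus
\begin{equation}\label{contract}
\dim R/\pp\ge4-\hgt\qq .
\end{equation}

Take $\qq=0$. Then $\dim R\ge4$, so $\Lambda\otimes_RK=0$ by Lemma \ref{ab}. Thus $D$ has no one-dimensional representation over any extension of $K$, and the representation of $E$ over $\operatorname{Frac}A$ is absolutely irreducible. Its orbit has dimension $3$, so $e=3$ and $\dim R=4$. Choose four elements of $E$ forming a basis of $M_2(\operatorname{Frac}A)$. The trace form takes values in $R$ on $E$, so the coordinates of any element of $E$ in this basis lie in $K$. Hence $D$ is a $K$-form of $M_2$, which proves (i).

Now let $\qq$ be any prime of height one. If $\pp=\qq\cap R\ne0$, then $\qq$ is minimal over $\pp A$ and hence $H$-stable. By \eqref{contract}, $\hgt\pp\le1$. So an element of $\cF^H\otimes_RK$ lying in $(\cF^H)_\pp$ for all $\pp$ of height one lies in $\cF_\qq$ for all $\qq$ of height one. It therefore lies in $\cF$, and it is invariant. As $\cF^H$ is finite over $R$ \cite{Se}, this proves (ii).
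\end{proof}

\section{The dual of the Cayley--Hamilton algebra}\label{order}

We now describe $E$, $\fa$ and $E^*$ in codimension one. Recall that a finite $R$-module $N$ is reflexive if and only if $\depth N_\pp\ge\min(2,\hgt\pp)$ for all $\pp$. In that case $N$ is the intersection of its localizations at the primes of height one. By Lemma \ref{ab},
\begin{equation}\label{depth}
\depth\Lambda_\pp\ge\hgt\pp-1\quad\text{for all }\pp .
\end{equation}
Thus $\fa$ is reflexive, as are $E$ and $E^*$.

\begin{lem}\label{local} Let $\pp$ be a prime of $R$ of height one. There is $j\in E_\pp\cap D^\times$ with $j^2\in R_\pp$ such that
$$\fa_\pp=jE_\pp=E_\pp j,\qquad E^*_\pp=j^{-1}E_\pp .$$
If $\Lambda_\pp\ne0$, then $\fa_\pp$ lies in the Jacobson radical of $E_\pp$.
\end{lem}
\begin{proof} There is $g\in\GG$ with $t(g)^2-4\psi(g)\notin\pp$. Otherwise all $t(g)$ would be algebraic over $k$ in $R/(\pp,\varpi)$. This ring would then be artinian, whereas $\dim R/\pp=3$.

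The ring $Q=R_\pp[g]\subset E_\pp$ is quadratic and \'etale over the discrete valuation ring $R_\pp$. The trace form is perfect on $Q$, so $E_\pp=Q\oplus Q^\perp$. The $Q$-module $Q^\perp$ is torsion free of rank one, so $Q^\perp=Qj$ for some $j$. From $t(j)=t(sj)=0$ we get $js=\bar sj$ for $s\in Q$, and $b=j^2\in R_\pp$. Moreover $b\neq0$, since the trace form on $D$ is non-degenerate.

The ideal $jE_\pp=E_\pp j=bQ\oplus Qj$ has commutative quotient. It is generated by the commutator $gj-jg=(g-\bar g)j$, because $g-\bar g\in Q^\times$. So it equals $\fa_\pp$. The formula
$$t\big((s_1+s_2j)(s_3+s_4j)\big)=t(s_1s_3)+b\,t(s_2\bar s_4)$$
gives $E^*_\pp=Q\oplus b^{-1}Qj=j^{-1}E_\pp$. Finally, if $\Lambda_\pp\ne0$ then $b\in\pp R_\pp$, so $\fa_\pp^2\subseteq\pp E_\pp$.
\end{proof}

\begin{prop}\label{ring} The set $\cA$ is a ring with centre $R$. Right multiplication on row vectors identifies $\cA^{\mathrm{op}}$ with $\End_E(E\oplus E^*)$. Moreover $\{v\in D:v\fa\subseteq\fa\}=E$.
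\end{prop}
\begin{proof} For left $E$-submodules $N_1,N_2\subset D$ that span $D$, we have
$$\Hom_E(N_1,N_2)=\{v\in D:N_1v\subseteq N_2\}.$$
When $N_2$ is reflexive, this condition can be tested at primes of height one. Lemma \ref{local} then gives $\Hom_E(E^*,E)=\fa$ and $\End_E(E^*)=E^{\mathrm{op}}$. The last assertion follows in the same way. The centre of $\cA$ is $K\cap E$, which equals $R$ because $R$ is normal.
\end{proof}

\begin{lem}\label{recognize} Let $N\subset D$ be a reflexive $R$-module containing $E$, with $N/E\cong\Lambda$ as $R$-modules. If $\fa N\subseteq E$ or $N\fa\subseteq E$, then $N=E^*$.
\end{lem}
\begin{proof} Let $\pp$ have height one. By Lemma \ref{local}, $N_\pp\subseteq j^{-1}E_\pp=E^*_\pp$. Both $N_\pp/E_\pp$ and $j^{-1}E_\pp/E_\pp\cong E_\pp/\fa_\pp$ have the same finite length as $\Lambda_\pp$. So $N_\pp=E^*_\pp$, and we conclude by reflexivity.
\end{proof}

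\section{Projective envelopes}\label{proj}

In this section we compute the image under $\cV$ of a projective generator of $\CC$. Let $B=TU$ be the upper triangular subgroup of $G$. For $\chi\in\Sigma$ put
$$\theta_\chi=\chi\otimes\chi'\omega^{-1},\qquad \pi(\chi)=\Ind_B^G\theta_\chi,$$
and let $\sigma(\chi)$ and $\tau(\chi)$ be the socle and cosocle of $\pi(\chi)$. The representation $\pi(\chi)$ is irreducible unless $\chi'=\chi\omega$. In that case it has length two, with $\sigma(\chi)=\chi\circ\det$ and $\tau(\chi)=\Sp\otimes\chi\circ\det$. The block $\BB$ consists of the $\sigma(\chi)$ and the $\tau(\chi)$ \cite{Pa14}, and $\cV(\tau(\chi)^\vee)=\chi$. Put
$$P'=\bigoplus_{\chi\in\Sigma}P_{\tau(\chi)},\qquad P''=\bigoplus_{\chi\in\Sigma}P_{\sigma(\chi)} .$$
Then $P'\oplus P''$ is a projective generator of $\CC$.

\subsection{Ordinary parts}
Let $\delta:\Qp^\times\to\Lambda_\chi^\times$ be the universal deformation of $\chi$, and let $T$ act on the Pontryagin dual $\Lambda_\chi^\vee$ through $\delta\otimes\zeta\delta^{-1}$. Put $M_\chi=(\Ind_B^G\Lambda_\chi^\vee)^\vee$. This is an $\OO$-flat object of $\CC$ with an action of $\Lambda_\chi$.

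\begin{lem}\label{VM} The representation $\cV(M_\chi)$ is free of rank one over $\Lambda_\chi$, with $\GG$ acting through $\delta$.
\end{lem}
\begin{proof} Induction is exact, so $\mathrm m\mapsto\mathrm m\otimes_{\Lambda_\chi}M_\chi$ is exact on finite $\Lambda_\chi$-modules. The exact functor $\cV$ commutes with these tensor products. So $\cV(M_\chi)$ is flat over $\Lambda_\chi$, with fibre $\cV(\pi(\chi)^\vee)=\chi$. Hence it is free of rank one. By Colmez's computation for unitary principal series \cite{Co}, the character of $\GG$ on it agrees with $\delta$ at every closed point of $\Spec\Lambda_\chi[1/p]$. As $\Lambda_\chi$ is reduced and $\OO$-flat, the two characters are equal.
\end{proof}

\begin{lem}\label{pres} There is an exact sequence $P_{\tau(\chi')}\to P_{\sigma(\chi)}\to M_\chi\to0$.
\end{lem}
\begin{proof} Since $M_\chi$ is $\OO$-flat, Nakayama's lemma lets us work modulo $\varpi$. We have $(M_\chi/\varpi)^\vee=I:=\Ind_B^GJ$. Here $J$ is an injective envelope of $\theta_\chi$ among locally finite $k$-representations of $T$ with central character $\zeta$. It suffices to prove, for $\pi\in\BB$, that:
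\begin{itemize}
\item[(1)] $\Hom_G(\pi,I)$ is one-dimensional if $\pi=\sigma(\chi)$, and zero otherwise;
\item[(2)] $\Ext^1_{G,\zeta}(\pi,I)$ is at most one-dimensional, and zero unless $\pi=\tau(\chi')$.
\end{itemize}

Let $\nu\in\Sigma$. The $U$-coinvariants of both $\pi(\nu)$ and $\sigma(\nu)$ are $\theta_\nu$, and those of $\Sp$ vanish. Frobenius reciprocity gives (1). It also shows that $\Hom_G(\pi(\nu),I)\to\Hom_G(\sigma(\nu),I)$ is bijective. Hence $\Ext^1_{G,\zeta}(\tau(\nu),I)$ injects into $\Ext^1_{G,\zeta}(\pi(\nu),I)$.

Let $s$ denote conjugation by the Weyl element, and put $\alpha=\omega\otimes\omega^{-1}$. By \cite[\S\S3.6, 3.7, 4.2]{Em} we have $\Ord_BI=J^s$ and $H^1\Ord_BI=J\otimes\alpha^{-1}$, and there is an exact sequence
$$\Ext^1_{T,\zeta}(\theta_\nu^s,J^s)\to\Ext^1_{G,\zeta}(\pi(\nu),I)\to\Hom_T(\theta_\nu^s,J\otimes\alpha^{-1}).$$
The first term vanishes. The last is at most one-dimensional, and is zero unless $\theta_\nu=\theta_\chi^s\alpha=\theta_{\chi'}$. This proves (2) for $\pi=\tau(\nu)$.

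It remains to treat a character $\pi$. Push out an extension of $\pi$ by $I$ along the evaluation map $I\to J$. This gives an extension of $B$-representations, on which $U$ acts through a homomorphism $U\to\Hom_k(\pi,J)$. The homomorphism is zero because $U$ is $p$-divisible. So we have an extension of $T$-representations. It is locally finite, because $T$ is finitely generated modulo any open subgroup, and so it splits. By Frobenius reciprocity the original extension splits too.
\end{proof}

\subsection{The quotient category}
By Proposition \ref{normal} and Theorem \ref{pt}, $\cV$ identifies $\CC/\TT$ with the category of compact $E$-modules. This proves Theorem \ref{A}(ii). The object $P_{\tau(\chi)}$ has no non-zero map to an object of $\TT$. So it remains a projective envelope of $\tau(\chi)^\vee$ in $\CC/\TT$; compare \cite[\S10.3]{Pa13}. The semisimple quotient of $E$ is $\prod_{\chi\in\Sigma}k$. Hence there are orthogonal idempotents $e_\chi\in E$ with sum $1$ such that
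\begin{equation}\label{VP}
\cV(P_{\tau(\chi)})\cong Ee_\chi,\qquad \cV(P')\cong E .
\end{equation}
The next lemma is essentially contained in \cite{PT}.

\begin{lem}\label{ff} If $P\in\CC$ is projective, then $\Hom_\CC(N,P)=\Ext^1_\CC(N,P)=0$ for all $N\in\TT$. Consequently $\cV$ is fully faithful on projective objects.
\end{lem}
\begin{proof} By \cite[\S3]{EP}, the restriction of $P^\vee$ to $\GL_2(\mathbb Z_p)$ is injective among smooth representations with central character $\zeta$. So if $K_0$ is an open uniform subgroup of $\SL_2(\mathbb Z_p)$, then $P$ is a product of copies of $\OO[[K_0]]$. The group $K_0$ is a Poincar\'e group of dimension $3$ \cite{La}. Hence the continuous cohomology groups $H^0(K_0,P)$ and $H^1(K_0,P)$ vanish. In particular $\Hom_\CC(N,P)=0$.

Given an extension $0\to P\to Y\to N\to0$, the map $Y^{K_0}\to N$ is bijective for every such $K_0$. So $Y^{K_0}$ does not change when $K_0$ is shrunk. It is therefore $G$-stable, and it splits the extension. The last assertion follows from the definition of morphisms in $\CC/\TT$.
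\end{proof}

\begin{lem}\label{almost} Let $N=\cV(P'')$. Then $N$ is finite over $R$, and $N_\pp$ is a projective $E_\pp$-module for every prime $\pp$ of $R$ of height at most $2$.
\end{lem}
\begin{proof} By \eqref{VP} and Lemma \ref{ff}, $N\cong\Hom_\CC(P',P'')$. This is finite over $R$ by Theorem \ref{pt}(i). A set of generators gives a map $f:(P')^n\to P''$ whose cokernel $Y$ is killed by $\cV$, and so lies in $\TT$.

The product of $\SL_2(\Qp)$ and the centre has finite index in $G$ and acts on $Y$ by scalars. Since $Y$ has a cosocle of finite length, it is finite over $\OO$ by Nakayama's lemma. So if $\mathfrak b\subseteq R$ is the annihilator of $Y$, then $R/\mathfrak b$ is finite over $\OO$. If $\hgt\pp\le2$, we may therefore choose $b\in\mathfrak b\setminus\pp$. Multiplication by $b$ on $P''$ has image in that of $f$, and so factors through $f$. Applying $\cV$, we see that $N_\pp$ is a direct summand of $E_\pp^n$.
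\end{proof}

\subsection{The block and its centre}

\begin{thm}\label{main} There is an exact sequence $0\to P'\to P''\to\bigoplus_\chi M_\chi\to0$ which $\cV$ carries to
$$0\to E\to E^*\to\Lambda\to0,$$
the first map being the inclusion. Moreover $\cV(P_{\sigma(\chi)})\cong E^*e_{\chi'}$.
\end{thm}
\begin{proof} Let $\phi:P'\to P''$ be the sum of the maps in Lemma \ref{pres}. By \eqref{VP} and Lemmas \ref{VM} and \ref{ab}, we get an exact sequence of $E$-modules
$$E\xrightarrow{\cV(\phi)}N\to E/\fa\to0 .$$

We first show that $\cV(\phi)$ is injective. Let $\pp$ be a minimal prime in the support of $\Lambda$; it has height one. By Lemma \ref{almost}, the surjection $N_\pp\to E_\pp/\fa_\pp$ lifts to a map $N_\pp\to E_\pp$. This map is onto, by Lemma \ref{local} and Nakayama's lemma. So $N$ has rank at least $4$ over $R$. On the other hand $\cV(\phi)\otimes K:D\to N\otimes_RK$ is onto, and hence bijective. As $E$ is torsion free, $\cV(\phi)$ is injective. Then $\ker\phi$ lies in $\TT$, and it vanishes by Lemma \ref{ff}.

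Next we show that $N$ is reflexive. If $\hgt\pp\le2$, then $N_\pp$ is a direct summand of some $E_\pp^n$, and is reflexive by Proposition \ref{normal}. If $\hgt\pp\ge3$, then $E_\pp$ and $\Lambda_\pp$ have depth at least $2$, by Proposition \ref{normal} and \eqref{depth}. So the same is true of $N_\pp$.

We may thus use $\cV(\phi)$ to view $N$ as a submodule of $D$ containing $E$. We have $N/E\cong\Lambda$ and $\fa N\subseteq E$, so $N=E^*$ by Lemma \ref{recognize}. The summand $\cV(P_{\sigma(\chi)})$ of $N$ contains $Ee_{\chi'}$ with torsion quotient. It is therefore $E^*e_{\chi'}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}] Lemma \ref{ff}, Theorem \ref{main} and Proposition \ref{ring} give
$$\End_\CC(P'\oplus P'')\cong\End_E(E\oplus E^*)\cong\cA^{\mathrm{op}} .$$
These isomorphisms are $R$-linear by Theorem \ref{pt}(i). By \cite[\S IV.4]{Ga}, the functor $\Hom_\CC(P'\oplus P'',-)$ is an equivalence from $\CC$ to compact left $\cA$-modules, and the centre of $\CC$ is the centre of $\cA$. The latter is $R$ by Proposition \ref{ring}. If $p=2$ and $\rb=\chi\oplus\chi$, then $\omega$ is trivial, so $P'=P_{\Sp\otimes\chi\circ\det}$ and $P''=P_{\chi\circ\det}$.
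\end{proof}

\begin{proof}[Proof of Corollary \ref{C}] The modules $E$, $E^*$ and $\fa$ are stable under $v\mapsto\bar v$. So
$$\iota:\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto\begin{pmatrix}\bar d&\bar b\\ \bar c&\bar a\end{pmatrix}$$
is an anti-involution of $\cA$. Pontryagin duality followed by twisting by $\iota$ is an exact contravariant involution on $\cA$-modules of finite length. Since $\bar e_\chi=e_{\chi'}$, the map $\iota$ interchanges the idempotents $\mathrm{diag}(e_\chi,0)$ and $\mathrm{diag}(0,e_{\chi'})$. By \eqref{VP} and Theorem \ref{main}, these correspond to $P_{\tau(\chi)}$ and $P_{\sigma(\chi)}$. So the involution interchanges $\tau(\chi)$ and $\sigma(\chi)$.
\end{proof}

\begin{remar} For the Steinberg block with $p\ge5$ one has $E=\left(\begin{smallmatrix}R&R\\ \mathfrak r&R\end{smallmatrix}\right)$, where $\mathfrak r$ is the reducibility ideal. Then $E^*=\left(\begin{smallmatrix}R&\mathfrak r^{-1}\\R&R\end{smallmatrix}\right)$. The three distinct columns of $E$ and $E^*$ give the $3\times3$ matrix ring of \cite[\S10.5]{Pa13}. For $p=2$ and trivial $\rb$, the rings $R$ and $E$ are given explicitly by \eqref{cliff} and \eqref{present}, with the Demu\v{s}kin relation $r=g_1^2g_2^4[g_2,g_3]$.
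\end{remar}

\section{Coherent sheaves for $p=2$}\label{sheaves}

In this section we prove Theorem \ref{D}. Until the final proof we assume that $p=2$ and that $\rb$ is scalar, and we twist so that $\rb$ is trivial. We keep $F$, $r$ and $u=(u_{ij})$ from the proof of Proposition \ref{inv}.

\subsection{Weights}
Let $H_0\subset H_+\subset H$ be the diagonal and upper triangular subgroups. We give the standard basis $v_1,v_2$ of $V$ the weights $-1,1$. We write $M(n)$ for $M$ with its weights raised by $n$; this corresponds to twisting by $\OO(n)$ on $\mathbb P^1=H/H_+$.

The coordinate on the unipotent radical of $H_+$ has weight $2$. So the normalized cochain complex gives
\begin{equation}\label{wt}
R\Gamma(H_+,M)\xrightarrow{\ \sim\ }M^{H_0}\quad\text{if all weights of $M$ are non-negative.}
\end{equation}
Let $b_i$ and $c_i$ be the upper right and lower left entries of $g_i$ in $M_2(A_F)$. They have weights $2$ and $-2$. Put $A_+=A/(c_1,c_2,c_3)$ and $A_-=A/(b_1,b_2,b_3)$.

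\begin{lem}\label{weights}
\begin{itemize}
\item[(i)] The ring $A_+$ has non-negative weights, and its part of weight $0$ is $\Lambda$. For $j>0$ the module $\Ext^j_A(A_+,A_+)$ has positive weights.
\item[(ii)] For $N=A$ and $N=A_-$, the modules $\Ext^j_A(A_+,N)$ have weights at least $4$. The part of weight $4$ is $\Lambda$ for $j=2$ and zero otherwise. The map $A\to A_-$ induces an isomorphism on it.
\end{itemize}
\end{lem}
\begin{proof} By Lemma \ref{freepro}, the $c_i$ form a regular sequence in $A_F$ with quotient $\Lambda_F[b_1,b_2,b_3]$, where $\Lambda_F=\OO[[F^{\mathrm{ab}}]]$. In this quotient $u_{11}-1$ is a non-zero element of the domain $\Lambda_F$, and $\Lambda_F/(u_{11}-1)=\Lambda$. The element $u_{12}$ is a linear form in the $b_i$. At a closed point of $\Spec\Lambda[1/p]$ its kernel is a space of cocycles as in \eqref{cocycles}. So $u_{12}$ does not vanish identically on any component of $\Spec\Lambda$. As $\Lambda$ is reduced, $u_{12}$ is a non-zero-divisor in $\Lambda[b_1,b_2,b_3]$. By symmetry, $u_{21}$ is a non-zero-divisor in $\Lambda[c_1,c_2,c_3]$.

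Put $A'=A_F/(u_{11}-1,u_{12})$. As $\det u=1$, we have $A=A'/(u_{21})$. Also $u_{21}=\sum_if_ic_i$ with $f_i$ of weight $0$. Thus
$$A_+=A'/(c_1,c_2,c_3)=\Lambda[b_1,b_2,b_3]/(u_{12}),$$
which proves the first assertion of (i).

Localize at a prime of $A'$ containing the $c_i$. There the $c_i$ form a regular sequence in $A'$, by the first paragraph. The element $u_{21}$ is a non-zero-divisor, because $I$ has grade $3$. By \cite[Thm.\ 4]{Ta}, the complex
$$A\langle y_1,y_2,y_3,z\rangle,\qquad dy_i=c_i,\quad dz=\textstyle\sum_if_iy_i,$$
is a free resolution of $A_+$ at these primes. Here the $y_i$ are exterior variables of degree $1$, and $z$ is a divided power variable of degree $2$. At all other primes the complex is exact, because the Koszul complex is. All four variables have weight $-2$, which proves the rest of (i).

Apply $\Hom_A(-,N)$ to this resolution and filter by the power of $z$. The graded pieces are $\mathrm{Kos}^\bullet(c;N)(2m)[-2m]$ for $m\ge0$, where $\mathrm{Kos}^\bullet$ is the cohomological Koszul complex. Write $N=N'/(u_{21})$, with $N'=A'$ or $N'=\Lambda[c_1,c_2,c_3]$, and put $\bar N=N'/(c_1,c_2,c_3)$. The cohomology of $\mathrm{Kos}^\bullet(c;N')$ is $\bar N(6)$, in degree $3$, and $u_{21}$ acts on it by zero. The sequence
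$$0\to N'(-2)\xrightarrow{u_{21}}N'\to N\to0$$
is exact at all primes containing the $c_i$. So the cohomology of $\mathrm{Kos}^\bullet(c;N)$ is $\bar N(4)$ in degree $2$ and $\bar N(6)$ in degree $3$, functorially in $N'$. Since $\bar N$ is $A_+$ or $\Lambda$, part (ii) follows.
\end{proof}

\subsection{The sheaf $\WW$}
The map $q:[X/H_+]\to\XX$ is a $\mathbb P^1$-bundle, and $q_*A(1)=\VV$. Let $\mathfrak c=(c_1,c_2,c_3)\subset A$, and put
$$\WW=q_*\mathfrak c(1),\qquad \cE=q_*A_+(1).$$
The sheaves $\mathfrak c(1)$ and $A_+(1)$ are quotients of $A(-1)^3$ and $A(1)$, so $R^1q_*$ vanishes on both. We obtain an exact sequence
\begin{equation}\label{W}
0\to\WW\to\VV\to\cE\to0 .
\end{equation}
The algebra $E$ acts on $\cE$ through $\Lambda$. In particular $\WW$ is $E$-stable and $\cE$ is $R$-torsion.

\begin{lem}\label{eis} We have $\RHom_\XX(\VV,\cE)\cong\Lambda$, and
$$\RHom_\XX(\cE,\VV)\cong\Lambda[-1]\cong\RHom_\XX(\cE,\WW).$$
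\end{lem}
\begin{proof} By adjunction the first complex is $R\Gamma(H_+,V^*\otimes A_+(1))$. This is $\Lambda$, by \eqref{wt} and Lemma \ref{weights}(i).

For an $H_+$-equivariant $A$-module $N$ put
$$\Phi(N)=\RHom_{[X/H_+]}(A_+(3),N)=R\Gamma\big(H_+,\RHom_A(A_+,N)(-3)\big).$$
Duality for $q$ gives $\RHom_\XX(\cE,\cF)=\Phi(\cF)[1]$ for coherent $\cF$ on $\XX$. The modules $\Ext^j_A(A_+,\VV)(-3)$ have non-negative weights, by Lemma \ref{weights}(ii). Their part of weight $0$ comes from $Av_1\subset\VV$, and is the part of weight $4$ of $\Ext^j_A(A_+,A)$. By \eqref{wt}, $\Phi(\VV)=\Lambda[-2]$. This gives the second assertion.

For the third, view $\cE$ as the sections of $\OO(1)$ on the scheme $Y\subset X\times\mathbb P^1$ of representations together with a stable line. The scheme $Y$ is a fibre bundle over $\mathbb P^1$. Its fibre over the $H_+$-fixed point $\infty$ is $\Spec A_+$. Let $\cE^\circ$ be the module of sections over the open orbit $\mathbb P^1\setminus\infty=H_+/H_0$. We have an $H_+$-equivariant exact sequence
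$$0\to\cE\to\cE^\circ\to\cE^\infty\to0 .$$
Since $H^1(Y,\OO(1))=0$, the module $\cE^\infty$ is the module of polar parts along $\infty$. It has an exhaustive increasing filtration by pole order, with graded pieces $A_+(1+2n)$ for $n\ge1$. By Lemma \ref{weights}(i) and \eqref{wt}, $\Phi(A_+(1+2n))$ is $\Lambda$ for $n=1$ and zero for $n\ge2$. The cohomology of $\Phi$ commutes with filtered unions, so $\Phi(\cE^\infty)=\Lambda$.

The fibre of $Y$ over the line spanned by $v_2$ is $\Spec A_-$. So $\cE^\circ$ is induced from the $H_0$-equivariant module $A_-(-1)$. By Frobenius reciprocity, $\Phi(\cE^\circ)$ is the part of weight $4$ of $\RHom_A(A_+,A_-)$. The composite $\VV\to\cE\to\cE^\circ$ is adjoint to the map
$$\VV\to A_-(-1),\qquad a_1v_1+a_2v_2\mapsto a_1 .$$
Lemma \ref{weights}(ii) and \eqref{wt} therefore show that $\Phi(\VV)\to\Phi(\cE^\circ)$ is an isomorphism. The octahedral axiom for this composite gives $\Phi(\WW)\cong\Phi(\cE^\infty)[-2]=\Lambda[-2]$.
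\end{proof}

\begin{prop}\label{tilt} We have $\RHom_\XX(\VV\oplus\WW,\VV\oplus\WW)\cong\cA$, concentrated in degree $0$.
\end{prop}
\begin{proof} Proposition \ref{inv} says that $\RHom(\VV,\VV)=E$. The map $E\to\Hom(\VV,\cE)=\Lambda$ is the universal character. So \eqref{W} gives $\RHom(\VV,\WW)=\fa$.

Now apply $\RHom(-,\VV)$ and $\RHom(-,\WW)$ to \eqref{W}. By Lemma \ref{eis}, the complexes $\RHom(\WW,\VV)$ and $\RHom(\WW,\WW)$ are concentrated in degree $0$. Moreover $N=\Hom(\WW,\VV)$ is an extension of $\Lambda$ by $E$.

Since $\WW\otimes_RK=\VV\otimes_RK$, all these groups of homomorphisms embed in $D$, compatibly with composition. The module $N$ is reflexive, by Proposition \ref{normal}(ii) applied to $\Hom_A(\WW,\VV)$. It satisfies $N\fa\subseteq E$, so $N=E^*$ by Lemma \ref{recognize}. Finally $\End(\WW)$ contains $E$, and $\End(\WW)\,\fa\subseteq\fa$. So $\End(\WW)=E$ by Proposition \ref{ring}.
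\end{proof}

\begin{proof}[Proof of Theorem \ref{D}] We use the Morita-theoretic argument of \cite{JNW}. If $\rb$ is scalar, put $\cF=\VV\oplus\WW$ and $C=\cA$. Otherwise $\BB$ contains no character, because $p=2$, and we put $\cF=\VV$ and $C=E$. In both cases $\RHom_\XX(\cF,\cF)=C$, by Propositions \ref{tilt} and \ref{inv} and \S\ref{prelim}. Hence there is a fully faithful functor from perfect complexes of right $C$-modules to $D^b_{\mathrm{coh}}(\XX)$ which sends $C$ to $\cF$. Passing to ind-completions gives a fully faithful functor $\mathcal D(C^{\mathrm{op}})\to\mathrm{IndCoh}(\XX)$.

By Theorems \ref{B} and \ref{pt} and Pontryagin duality, $\Modf^\BB$ is the category of right $C$-modules that are $\mathfrak m_R$-power torsion. The ring $C$ is finite over $R$. So the torsion submodule of an injective module is injective, by the Artin--Rees lemma. The derived torsion functor is computed by a finite \v{C}ech complex, and so has finite cohomological dimension. It follows that $\mathcal D(\Modf^\BB)\to\mathcal D(C^{\mathrm{op}})$ is fully faithful. The composite of the two functors is the required embedding.
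\end{proof}

\end{document}
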